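\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Dom}{{\rm Dom}\,}
\newcommand{\mm}{{\bf m}}
\newcommand{\ww}{{\bf w}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\til}{\widetilde}

\begin{document}

\title[Phase constants for all relations]{Phase constants for all relations in the Fock-Goncharov quantum cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
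The Fock-Goncharov quantization of a cluster variety assigns an operator to each sequence of mutations. H.~K.~Kim showed that the relations of rank one and two give exactly the identity operator, and asked about the other relations. We prove that the operator of a sequence is a scalar if and only if the sequence is a relation, and that the scalar is then $1$. This holds for every skew-symmetrizable exchange matrix and every Planck constant $\hbar\in\CC\setminus(-\infty,0]$. Thus the full cluster modular group acts by a genuine and faithful representation. The proof rests on a theorem that needs no cluster structure: under an integrality condition, a finite product of formal quantum dilogarithms equals $1$ if and only if the corresponding product of non-compact quantum dilogarithms is the identity operator for all $\hbar$. We also determine how the phase constants of the cluster $\mathcal{X}$-varieties depend on $\hbar$.
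\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster varieties of Fock and Goncharov \cite{FG09} are assembled from algebraic tori, one for each seed, by birational maps called mutations. They come in three kinds, $\mathcal{A}$, $\mathcal{X}$ and $\mathcal{D}$. A seed carries a skew-symmetrizable integer matrix $\varepsilon$ and a list of variables, and it can be mutated or relabeled. A sequence $\mm$ of these operations is a \emph{cluster transformation}, and $\mm$ is \emph{trivial} if it restores the seed. Apart from the relabeling rules, the familiar trivial ones are
\begin{enumerate}
\item[(S1)] the repetition $\mu_k\mu_k$ of one mutation;
\item[(S2)] the square, pentagon, hexagon and octagon, of types $A_1\times A_1$, $A_2$, $B_2$ and $G_2$.
\end{enumerate}
These do not generate all trivial cluster transformations. An example of length $32$ in rank $6$ is studied in \cite{KY}.

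The quantization of the $\mathcal{D}$-variety in \cite{FG09} attaches to $\mm$ a unitary operator $\pi^\hbar(\mm)$ on $L^2(\RR^n)$, built from Faddeev's non-compact quantum dilogarithm $\Phi^\hbar$ \cite{F95}. If $\mm$ is a consequence of (S1) and (S2), this operator is a scalar \cite[Thm.5.4]{FG09}, called the \emph{phase constant} of $\mm$. Goncharov and Shen \cite{GS} state this for all trivial cluster transformations, with an unspecified scalar. Kim \cite[Thm.4.6]{K16} proved that the phase constants of (S1) and (S2) are $1$. His proof starts from the result of \cite{FG09} and treats the relations one by one. In \cite[\S6]{K16} he asked for an extension to arbitrary trivial cluster transformations, and for a conceptual proof.

The main result of the present paper, Thm.\ref{thm:main}, gives this extension together with its converse:
$$
\mm \mbox{ is trivial} \iff \pi^\hbar(\mm)=\Id \iff \pi^\hbar(\mm)\mbox{ is a scalar}.
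$$
It holds at each single value of $\hbar$ in the cut plane $\CC\setminus(-\infty,0]$, rational values included, and without any restriction on $\varepsilon$. The operators of distinct elements of the cluster modular group are even linearly independent modulo compact operators.

Behind this lies a question about the quantum dilogarithm alone. Each trivial cluster transformation gives an identity for the formal series $\Psi^q$, the compact quantum dilogarithm \cite{Ke11,KN,IKT}. Does an identity for $\Psi^q$ imply the operator identity for $\Phi^\hbar$? For the pentagon there are proofs in \cite{W,FKV,G08}. The hexagon and the octagon are proved in \cite{K16} up to undetermined constants, and De Commer, Janssens and Malfait recently gave an analytic proof in type $B$ \cite[App.B]{DJM}. For the trivial cluster transformations of a \emph{skew-symmetric} $\varepsilon$, the operator identity with constant $1$ already appears in the work of Kashaev and Nakanishi \cite[\S4]{KN}, who obtain it by factoring $\Phi^\hbar$ into two compact quantum dilogarithms. Arguments of that kind are regarded as heuristic in \cite{K16}. One difficulty is that $\Phi^\hbar$ does not preserve the usual core of Gaussian functions, as is also stressed in \cite{IT}.

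Our Thm.\ref{thm:transfer} answers the question for every finite identity that satisfies a natural integrality condition, whether or not it comes from a cluster algebra. It also gives the converse: the operator identity at one generic $\hbar$, even up to a scalar, forces the formal identity. A purely algebraic consequence is that such formal identities are preserved by Langlands duality.

As in \cite{G08,FG09}, we study a product $U$ of quantum dilogarithms by moving Laurent polynomials through it. We do so only for small $\hbar$, when no pole of $\Phi^\hbar$ is crossed. Denominators are cleared one step at a time, and the accumulated denominator is a product of injective operators, so it can be canceled. It follows that $U$ commutes with a translation that sends all the arguments of $\Phi^\hbar$ to $-\infty$. There $\Phi^\hbar$ tends to $1$, and this is the reason why the constant is $1$. Analytic continuation then reaches every $\hbar$. Neither \cite[Thm.5.4]{FG09} nor the operator pentagon identity is used.

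For the $\mathcal{X}$-varieties the phase constants are in general not $1$. They were studied for the Teichm\"uller spaces in \cite{K20}, where a generalization to cluster $\mathcal{X}$-varieties is proposed. In Thm.\ref{thm:X} we write the constant of every relation as an explicit exponential in $\hbar$ and $\hbar^{-1}$, times a factor that involves only the linear parts. Thm.\ref{thm:birational} does the same for relations among quantum mutations in arbitrary lattice directions.

\section{Cluster transformations}

We follow the conventions of \cite[\S2]{K16}, and write $[a]_+=\max(a,0)$.

\subsection{Seeds and the cluster modular group}

A \emph{seed} $\Gamma=(\varepsilon,d,*)$ consists of an $n\times n$ integer matrix $\varepsilon$, positive integers $d_1,\dots,d_n$, and cluster variables $*$. It is required that the bilinear form
$$
\omega_\Gamma(e_i,e_j):=\varepsilon_{ij}/d_j \qquad\mbox{on } V=\RR^n
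$$
be skew-symmetric. The \emph{mutation} $\mu_k$ keeps $d$, changes the sign of the $k$-th row and column of $\varepsilon$, and adds $\frac12(|\varepsilon_{ik}|\varepsilon_{kj}+\varepsilon_{ik}|\varepsilon_{kj}|)$ to every other entry $\varepsilon_{ij}$. On the $\mathcal{X}$-variables it is
$$
X_k'=X_k^{-1},\qquad X_i'=X_iX_k^{[\varepsilon_{ik}]_+}(1+X_k)^{-\varepsilon_{ik}}\quad(i\ne k).
$$
The formulas for the other two kinds will not be needed. The \emph{seed automorphism} $P_\sigma$ replaces each label $i$ by $\sigma(i)$.

A \emph{cluster transformation} $\mm=\mm_r\circ\cdots\circ\mm_1$ is a sequence of mutations and seed automorphisms applied to a seed $\Gamma=\Gamma^{(0)}$. Put $\Gamma^{(t)}=\mm_t(\Gamma^{(t-1)})$. We call $\mm$ \emph{trivial} if $\Gamma^{(r)}=\Gamma$, cluster variables included. The sequences that restore $(\varepsilon,d)$, taken modulo the trivial ones, form the \emph{cluster modular group} ${\rm Mod}(\Gamma)$. We multiply its elements by concatenation in chronological order.

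\subsection{Tropical signs}\label{subsec:tropical}

For a mutation $\Gamma'=\mu_k(\Gamma)$ and a sign $\epsilon$, define
$$
\tau^\epsilon e_k=-e_k,\qquad \tau^\epsilon e_i=e_i+[\epsilon\,\varepsilon_{ik}]_+e_k\quad(i\neq k).
$$
For $\Gamma'=P_\sigma(\Gamma)$ define $\tau^+e_{\sigma(i)}=e_i$. These maps lie in ${\rm GL}(n,\ZZ)$ and are isometries $(V,\omega_{\Gamma'})\to(V,\omega_\Gamma)$. For any skew-symmetric form $\omega$ let
$$
T_{v,\delta}(u):=u+\delta\,\omega(v,u)\,v .
$$
For a mutation, with $\omega=\omega_\Gamma$, one has $T_{e_k,d_k}e_i=e_i-\varepsilon_{ik}e_k$, and hence
\begin{equation}\label{eq:tau}
\tau^-=T_{e_k,d_k}\,\tau^+ .
\end{equation}

Given $\mm$, write $\tau_t^\epsilon$ for the maps of $\mm_t$, and define
$$
C_0=\Id,\qquad C_t=C_{t-1}\,\tau_t^{\epsilon_t},\qquad C_\mm=C_r,
$$
with the following \emph{tropical signs} $\epsilon_t$. If $\mm_t$ is a seed automorphism, $\epsilon_t=+$. If $\mm_t=\mu_{k_t}$, then $\epsilon_t$ is the sign for which
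$$
v_t:=\epsilon_t\,C_{t-1}e_{k_t}\ \in\ \ZZ_{\ge0}^n\setminus\{0\}.
$$
This sign exists because the columns of $C_{t-1}$ are the ${\bf c}$-vectors of $\Gamma^{(t-1)}$, which are sign-coherent \cite[Cor.5.5]{GHKK}. For a mutation we also let $\delta_t$ be the number $d_{k_t}$ of the seed $\Gamma^{(t-1)}$.

\begin{proposition}[synchronicity; {\cite[\S\S4--5]{N21}}]\label{prop:sync}
For seeds of any of the three kinds, $\mm$ is trivial if and only if $C_\mm=\Id$.
\end{proposition}

\begin{remark}\rm
Let $D_t$ be the diagonal matrix of the $d_i$ of $\Gamma^{(t)}$. By induction, the same sequence applied to the Langlands dual matrix $\varepsilon^\vee_{ij}=-\varepsilon_{ji}$ has the matrices $D_0^{-1}C_tD_t$. So it has the same tropical signs, and it is trivial if $\mm$ is. This verifies the conjecture in \cite[\S4.4]{K16}. The conjugation formula itself is known \cite{NZ}.
\end{remark}

\section{Weyl systems and the Fock-Goncharov intertwiners}

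\subsection{Weyl systems}

Let $V$ be a finite-dimensional real vector space with a skew-symmetric form $\omega$, possibly degenerate.

\begin{definition}
A \emph{Weyl system} for $(V,\omega)$ is a strongly continuous family of unitary operators $W(v)$, $v\in V$, on a separable Hilbert space $\HH$, such that
$$
W(u)W(v)=e^{-\pi\ii\,\omega(u,v)}\,W(u+v).
$$
We define self-adjoint operators $y_v$ by $W(sv)=e^{\ii sy_v}$, and refer to the system as $y$.
\end{definition}

These are the Weyl relations for $[y_u,y_v]=2\pi\ii\,\omega(u,v)$. With $G_{v,\delta}:=\exp(\delta y_v^2/(4\pi\ii))$, they give
\begin{equation}\label{eq:conj}
e^{\ii y_u}\,y_v\,e^{-\ii y_u}=y_v-2\pi\,\omega(u,v),\qquad
G_{v,\delta}\,y_u\,G_{v,\delta}^{-1}=y_{T_{v,\delta}(u)} .
\end{equation}

On $L^2(V)$, with variable $\alpha$, the unitary operators $f(\alpha)\mapsto e^{\mp\ii\omega(v,\alpha)}f(\alpha-\pi v)$ form two commuting Weyl systems, for $\omega$ and for $-\omega$. Their generators are
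\begin{equation}\label{eq:regular}
y_v=\pi\ii\,\partial_v-\omega(v,\alpha),\qquad \til y_v=\pi\ii\,\partial_v+\omega(v,\alpha).
\end{equation}
We call the first the \emph{regular} Weyl system. For $\lambda\in V^*$ let $M_\lambda$ be multiplication by $e^{\ii\lambda(\alpha)/\pi}$. For a linear map $\tau$ of determinant $\pm1$ let ${\bf S}_\tau f=f\circ\tau^{-1}$. Then
\begin{equation}\label{eq:M}
\begin{gathered}
M_\lambda^{-1}y_vM_\lambda=y_v-\lambda(v),\qquad M_\lambda^{-1}\til y_vM_\lambda=\til y_v-\lambda(v),\\
M_\lambda^{-1}{\bf S}_\tau M_\lambda=M_{\lambda\circ\tau^{-1}-\lambda}\,{\bf S}_\tau .
\end{gathered}
\end{equation}

\subsection{Quantum dilogarithm functions}

The \emph{compact quantum dilogarithm} is the formal series
$$
\Psi^q(X)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}X^j}{j\,(q^j-q^{-j})}\ \in\ \QQ(q)[[X]].
$$
It satisfies $\Psi^{1/q}=(\Psi^q)^{-1}$. For $h>0$, the \emph{non-compact quantum dilogarithm} is
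$$
\Phi^h(z)=\exp\Big(-\frac14\int_\Omega\frac{e^{-\ii pz}}{\sinh(\pi p)\sinh(\pi hp)}\frac{dp}{p}\Big),\qquad |{\rm Im}\,z|<\pi(1+h),
$$
where $\Omega$ follows the real line and passes above $0$. It extends meromorphically to $\CC$ and has modulus $1$ on $\RR$. We use the following standard identities; see \cite[\S4.2]{FG09} or \cite[\S3.4]{K16}. For $m\in\ZZ$,
\begin{equation}\label{eq:difference}
\Psi^q(q^{2m}X)=\rho^q_m(X)\,\Psi^q(X),\qquad
\Phi^h(z+2\pi\ii hm)=\rho_m^{q}(e^z)\big|_{q=e^{\pi\ii h}}\,\Phi^h(z),
\end{equation}
where $\rho^q_m(X)=\prod_{j=1}^{m}(1+q^{2j-1}X)$ for $m\ge0$, and $\rho^q_m(X)=\prod_{j=1}^{|m|}(1+q^{1-2j}X)^{-1}$ for $m<0$. Moreover $\Phi^{1/h}(z/h)=\Phi^h(z)$, and
\begin{equation}\label{eq:inversion0}
\Phi^h(z)\Phi^h(-z)=c_h\,e^{z^2/(4\pi\ii h)},\qquad c_h:=e^{-\frac{\pi\ii}{12}(h+h^{-1})}.
\end{equation}

Let $\CC'=\CC\setminus(-\infty,0]$. For $\hbar\in\CC'$, $\delta>0$ and $y\in\RR$, take the root $b=\sqrt{\hbar/\delta}$ with ${\rm Re}\,b>0$, and put
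$$
\varphi^\hbar_\delta(y):=\exp\Big(-\frac14\int_\Omega\frac{e^{-\ii p\sqrt\delta\,y}}{\sinh(\pi bp)\sinh(\pi p/b)}\frac{dp}{p}\Big).
$$
For $\hbar>0$ this is $\Phi^{\hbar/\delta}(\sqrt\hbar\,y)$. By analytic continuation in $\hbar$,
\begin{equation}\label{eq:inversion}
\varphi^\hbar_\delta(y)\,\varphi^\hbar_\delta(-y)=c_{\hbar/\delta}\,e^{\delta y^2/(4\pi\ii)},\qquad
\varphi^\hbar_\delta(y)=\varphi^{1/\hbar}_{1/\delta}(\delta y).
\end{equation}

\begin{lemma}[estimates]\label{lem:estimates}
\begin{enumerate}
\item[\rm(1)] The functions $(\varphi^\hbar_\delta)^{\pm1}$ are continuous and bounded on $\RR$, and tend to $1$ at $-\infty$. They depend holomorphically on $\hbar\in\CC'$ in the supremum norm.
\item[\rm(2)] If $h>0$ and $0\le\eta\le\pi$, then $|\Phi^h(z)|^{\pm1}\le C_h\,e^{\eta|{\rm Re}\,z|/(2\pi h)}$ for $|{\rm Im}\,z|\le\eta$.
\item[\rm(3)] Let $h>0$ be irrational and $\epsilon=\pm1$. There are numbers $a_{jk}$, $j,k\in\ZZ_{\ge0}$, such that for each $K>0$
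$$
\Phi^h(z)^\epsilon=\sum_{j+k/h<K}a_{jk}\,e^{(j+k/h)z}+O(e^{Kz})\qquad\mbox{uniformly for } z\in\RR .
$$
The series $\sum_ja_{j0}X^j$ is $\Psi^q(X)^\epsilon$ at $q=e^{\pi\ii h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Move $\Omega$ to a line ${\rm Im}\,p=\gamma$ with $\gamma>0$ small. This gives $|\log\varphi^\hbar_\delta(y)|\le Ce^{\gamma\sqrt\delta\,y}$, locally uniformly in $\hbar$. With eq.\eqref{eq:inversion} for $y\ge0$, we see that $(\varphi^\hbar_\delta)^{\pm1}$ is bounded on $\RR$, locally uniformly in $\hbar$. It is holomorphic in $\hbar$ for each $y$, so it is holomorphic in norm by the Cauchy estimates.

(2) The same move shows that $\log\Phi^h(z)$ is bounded for ${\rm Re}\,z\le0$, $|{\rm Im}\,z|\le\pi$. For ${\rm Re}\,z\ge0$ use eq.\eqref{eq:inversion0}.

(3) For $z\le0$, move $\Omega$ to a horizontal line above ${\rm Im}\,p=K$ that avoids the poles. The poles $\ii j$ and $\ii k/h$, $j,k\ge1$, are simple. Their contributions to $\log\Phi^h(z)$ are, respectively, $(-1)^{j-1}e^{jz}/(j(q^j-q^{-j}))$ and a multiple of $e^{kz/h}$. The remaining integral is $O(e^{Kz})$. Now exponentiate. For $z\ge0$ every term of the claimed formula is $O(e^{Kz})$.
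\end{proof}

\subsection{The intertwiners}

Each $\mathcal{D}$-seed $\Gamma$ is given the Hilbert space $L^2(V)$, $V=\RR^n$, and the two Weyl systems in eq.\eqref{eq:regular} for $\omega=\omega_\Gamma$. If $\tau:(V,\omega_{\Gamma'})\to(V,\omega_\Gamma)$ is an isometry of determinant $\pm1$, then conjugation by ${\bf S}_\tau$ sends the operators $y_v,\til y_v$ of $\Gamma'$ to the operators $y_{\tau v},\til y_{\tau v}$ of $\Gamma$.

\begin{definition}[{\cite{FG09}, \cite[\S3.5]{K16}}]\label{def:pi}
For $\hbar\in\CC'$, and for a mutation or a seed automorphism applied to $\Gamma$, put
$$
\pi^\hbar(\mu_k)=\varphi^\hbar_{d_k}(y_{e_k})\,\varphi^\hbar_{d_k}(\til y_{e_k})^{-1}\,{\bf S}_{\tau^+},\qquad
\pi^\hbar(P_\sigma)={\bf S}_{\tau^+}.
$$
For a cluster transformation put $\pi^\hbar(\mm)=\pi^\hbar(\mm_1)\cdots\pi^\hbar(\mm_r)$.
\end{definition}

These operators are bounded and invertible, and they are unitary for $\hbar>0$. In that case the change of variables $\alpha_i=d_ia_i/\sqrt\hbar$ turns $\sqrt\hbar\,y_{e_i}$ and $\sqrt\hbar\,\til y_{e_i}$ into the operators ${\bf x}^\hbar_i$ and $\til{\bf x}^\hbar_i$ of \cite{K16}, and $\pi^\hbar(\mu_k)$ into the intertwiner ${\bf K}^\hbar_k$. For $P_\sigma$ we have taken the permutation of variables that intertwines the coordinates of the two seeds; in the notation of \cite{K16} it is ${\bf P}_{\sigma^{-1}}$.

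\section{Operator identities}

\subsection{The main theorem and the transfer theorem}

\begin{theorem}[main theorem]\label{thm:main}
Let $\mm$ be a cluster transformation of any seed $\Gamma$, and let $\hbar\in\CC'$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\mm$ is trivial;
\item[\rm(b)] $\pi^\hbar(\mm)=\Id$;
\item[\rm(c)] $\pi^\hbar(\mm)$ is a scalar operator.
\end{enumerate}
In particular $\pi^\hbar$ is a genuine and faithful representation of ${\rm Mod}(\Gamma)$. The operators $\pi^\hbar(g)$, $g\in{\rm Mod}(\Gamma)$, are linearly independent modulo compact operators. For $\hbar>0$, the representation $\pi^\hbar$ weakly contains the regular representation.
\end{theorem}

The proof is completed in \S\ref{sec:phases}. The rest of the present section does not involve seeds. Let $V_\QQ$ be a finite-dimensional rational vector space with a $\QQ$-valued skew-symmetric form $\omega$, and let $V=V_\QQ\otimes\RR$.

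\begin{definition}
A \emph{word} $\ww$ is a finite sequence of \emph{letters} $(v_t,\delta_t,\epsilon_t)$, $t=1,\dots,r$, with $v_t\in V_\QQ\setminus\{0\}$, $\delta_t\in\QQ_{>0}$ and $\epsilon_t=\pm1$. It is \emph{positive} if some linear form is positive on all $v_t$. It is \emph{integral} if
$$
\delta_t\,\omega(v_s,v_t)\in\ZZ\qquad\mbox{for all } s,t .
$$
Its \emph{Langlands dual} $\ww^\vee$ has the letters $(\delta_tv_t,\delta_t^{-1},\epsilon_t)$.
\end{definition}

Both properties pass from $\ww$ to $\ww^\vee$. Let $\Lambda=\ZZ[q^a:a\in\QQ]$. The \emph{quantum torus} is the algebra over the fraction field of $\Lambda$ with basis $X_u$, $u\in V_\QQ$, and product
$$
X_uX_v=q^{\omega(u,v)}X_{u+v}.
$$
For a word $\ww$ and a Weyl system $y$, put
\begin{align*}
\Psi_t&=\Psi^{q^{1/\delta_t}}(X_{v_t})^{\epsilon_t},&\Psi_\ww&=\Psi_1\cdots\Psi_r,\\
U_t&=\varphi^\hbar_{\delta_t}(y_{v_t})^{\epsilon_t},&U^\hbar_\ww(y)&=U_1\cdots U_r .
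\end{align*}
The product $\Psi_\ww$ is defined when $\ww$ is positive. It is taken in the ring of series supported on finitely many translates of the monoid generated by the $v_t$. Integrality ensures, by eq.\eqref{eq:difference}, that conjugation by $\Psi_t$ acts rationally on the $X_{v_s}$.

\begin{theorem}[transfer theorem]\label{thm:transfer}
For a positive integral word $\ww$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\Psi_\ww=1$;
\item[\rm(2)] $U^\hbar_\ww(y)=\Id$ for every $\hbar\in\CC'$ and every Weyl system $y$;
\item[\rm(3)] in the regular Weyl system, $U^\hbar_\ww$ is a scalar operator for one $\hbar>0$ such that $e^{\pi\ii\hbar}$ is transcendental;
\item[\rm(4)] $\Psi_{\ww^\vee}=1$.
\end{enumerate}
\end{theorem}

Clearly (2) implies (3). By eq.\eqref{eq:inversion} we have $U^\hbar_\ww=U^{1/\hbar}_{\ww^\vee}$, so (2) holds for $\ww$ if and only if it holds for $\ww^\vee$. It therefore suffices to prove (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1).

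\subsection{A scale of domains}

Fix a Weyl system, and a Euclidean norm on $V$ with $|\omega(u,v)|\le|u||v|$. For $\hbar>0$ put
$$
x_v=\sqrt\hbar\,y_v,\qquad E_v=e^{x_v},\qquad \DD_R=\bigcap_{|u|\le R}\Dom E_u,\qquad \DD_\infty=\bigcap_R\DD_R .
$$
In operator formulas $q^a$ means $e^{\pi\ii\hbar a}$. By eq.\eqref{eq:conj},
\begin{equation}\label{eq:xconj}
e^{\ii sx_w}\,x_v\,e^{-\ii sx_w}=x_v-2\pi\hbar s\,\omega(w,v)\qquad(s\in\RR).
\end{equation}

We use the usual \emph{strip criterion}. A vector $\psi$ lies in $\Dom E_w$ if and only if $s\mapsto e^{\ii sx_w}\psi$ extends to a function that is continuous on $-1\le{\rm Im}\,s\le0$ and holomorphic inside. The value at $s=-\ii$ is then $E_w\psi$. To see the `if' part, apply the spectral projections of $x_w$ for bounded intervals to the extension.

\begin{lemma}\label{lem:E}
The space $\DD_\infty$ is a core for every $E_w$. The operator $E_u$ maps $\DD_{R+|u|}$ into $\DD_R$, and
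\begin{equation}\label{eq:EE}
E_wE_u\psi=q^{\omega(w,u)}E_{w+u}\psi\qquad(\psi\in\DD_{R+|u|},\ |w|\le R).
\end{equation}
\end{lemma}

\begin{proof}
Consider functions $g(z)=c\,e^{-a|z|^2+\ell(z)}$ on $V$, with $a>0$ and $\ell:V\to\CC$ linear, and extend them holomorphically to $V\otimes\CC$. Put $g*\psi=\int_Vg(z)\,e^{\ii x_z}\psi\,dz$. Then
$$
e^{\ii sx_w}(g*\psi)=\int_V g(z-sw)\,e^{-\pi\ii\hbar s\,\omega(w,z)}\,e^{\ii x_z}\psi\,dz
$$
is entire in $s$. Hence $g*\psi\in\DD_\infty$ and $E_w(g*\psi)=g_w*\psi$, where $g_w(z)=g(z+\ii w)e^{-\pi\hbar\omega(w,z)}$. Since $(g_u)_w=q^{\omega(w,u)}g_{w+u}$, eq.\eqref{eq:EE} holds for the vectors $g*\psi$.

Let $g^j$ be centered Gaussian probability densities with variance tending to $0$, and let $\psi_j=g^j*\psi$. Then $\psi_j\to\psi$. If $\psi\in\Dom E_w$, then eq.\eqref{eq:xconj} gives
$$
E_w\psi_j=\int_Vg^j(z)\,e^{2\pi\hbar\omega(z,w)}\,e^{\ii x_z}E_w\psi\,dz\ \longrightarrow\ E_w\psi .
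$$
This proves the core property. For $\psi\in\DD_{R+|u|}$ and $|w|\le R$ it gives $E_u\psi_j\to E_u\psi$ and $E_wE_u\psi_j\to q^{\omega(w,u)}E_{w+u}\psi$. The remaining claims follow because $E_w$ is closed.
\end{proof}

In the next lemma, the loss in the index $R$ does not depend on $\hbar$.

\begin{lemma}\label{lem:Phi}
Let $h=\hbar/\delta$, and suppose that $2\hbar R|v|\le1$. Then $\Phi^h(x_v)^{\pm1}$ maps $\DD_{R(1+\delta|v|^2)}$ into $\DD_R$. For $\psi$ in the former space and $|w|\le R$,
\begin{equation}\label{eq:EPhi}
E_w\,\Phi^h(x_v)^{\pm1}\psi=\Phi^h\big(x_v+2\pi\ii\hbar\,\omega(w,v)\big)^{\pm1}E_w\psi .
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=2\pi\hbar\,\omega(w,v)$, $\eta=2\pi\hbar R|v|$ and $\kappa=\eta/(2\pi h)=\delta R|v|$. Then $|\beta|\le\eta\le\pi$ and $\psi\in\DD_{R+\kappa|v|}$. For real $s$, eq.\eqref{eq:xconj} gives
$$
e^{\ii sx_w}\,\Phi^h(x_v)^{\pm1}\psi=B(s)\,\xi(s),\qquad B(s)=\frac{\Phi^h(x_v-\beta s)^{\pm1}}{\cosh(\kappa x_v)},
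$$
where
$$
\xi(s)=\cosh(\kappa x_v)\,e^{\ii sx_w}\psi
=\tfrac12e^{\kappa\beta s}\,e^{\ii sx_w}E_{\kappa v}\psi+\tfrac12e^{-\kappa\beta s}\,e^{\ii sx_w}E_{-\kappa v}\psi .
$$
Now let $s$ range over the strip $-1\le{\rm Im}\,s\le0$. By Lem.\ref{lem:estimates}(2), $B(s)$ is a bounded function of $x_v$, with a bound that is locally uniform in $s$. So $B(s)$ is strongly continuous on the strip and holomorphic inside. By Lem.\ref{lem:E}, $E_{\pm\kappa v}\psi\in\Dom E_w$. Hence the last expression for $\xi(s)$ extends in the same way, and eq.\eqref{eq:EE} gives $\xi(-\ii)=\cosh(\kappa x_v)E_w\psi$. The strip criterion, applied to $B(s)\xi(s)$, proves the lemma.
\end{proof}

\subsection{From the formal identity to the operator identity}

We prove (1)$\Rightarrow$(2) of Thm.\ref{thm:transfer}. Assume $\Psi_\ww=1$, and write $U=U^\hbar_\ww(y)$.

\medskip\noindent{\it Step 1: adjoining a translation.}
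We may assume that some $w\in V_\QQ$ satisfies
\begin{equation}\label{eq:w}
\delta_t\,\omega(w,v_t)\in\ZZ_{>0}\qquad\mbox{for all }t .
\end{equation}
Indeed, by positivity there is a rational linear form $\lambda$ with $\delta_t\lambda(v_t)\in\ZZ_{>0}$ for all $t$. Extend $\omega$ to $V\oplus\RR w$ by $\omega(w,v)=\lambda(v)$. The formula
$$
\big(W'(v+sw)f\big)(z)=e^{\ii\lambda(v)(z-\pi s)}\,W(v)f(z-2\pi s)
$$
defines a Weyl system $y'$ for the extended form on $L^2(\RR;\HH)$. The operator $U^\hbar_\ww(y')$ is multiplication by the strongly continuous function $z\mapsto\prod_t\varphi^\hbar_{\delta_t}(y_{v_t}+\lambda(v_t)z)^{\epsilon_t}$. If $U^\hbar_\ww(y')=\Id$, this function is identically $\Id$, and its value at $z=0$ is $U$.

\medskip\noindent{\it Step 2: a ring of operators for small $\hbar$.}
An \emph{expression} is a non-commutative polynomial over $\Lambda$ in the symbols $E_u$ ($u\in V_\QQ$) and $U_t^{\pm1}$. Finitely many applications of Lemmas \ref{lem:E} and \ref{lem:Phi} show the following.
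\begin{enumerate}
\item[$(*)$] For each expression $P$ and each $R\ge0$, there are $R'\ge0$ and $\hbar_0>0$ such that, for $0<\hbar<\hbar_0$, the operator $P$ is defined on $\DD_{R'}$ and maps it into $\DD_R$.
\end{enumerate}
Call $P$ \emph{null} if, for some $R'$ and $\hbar_0$, it is defined and zero on $\DD_{R'}$ whenever $0<\hbar<\hbar_0$. By $(*)$ the null expressions form a two-sided ideal. Let $\mathscr{R}$ be the quotient ring. The $U_t$ are units of $\mathscr{R}$, and $\mathscr{R}$ has three further properties.

\begin{enumerate}
\item[(i)] The rule $X_u\mapsto E_u$ defines a ring homomorphism $A\mapsto A(E)$ from the $\Lambda$-span of the $X_u$ to $\mathscr{R}$. This is eq.\eqref{eq:EE}.

\item[(ii)] Suppose that $m=\delta_t\omega(u,v_t)\in\ZZ$, and that $f,g\in\Lambda[X]$ satisfy $f=g\cdot(\rho^{q^{1/\delta_t}}_m)^{\epsilon_t}$. Then
$$
f(X_{v_t})\,\Psi_t\,X_u=g(X_{v_t})\,X_u\,\Psi_t,\qquad
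f(E_{v_t})\,U_t\,E_u=g(E_{v_t})\,E_u\,U_t ,
$$
in the ring of series and in $\mathscr{R}$ respectively. Both follow from eq.\eqref{eq:difference}, the second with the help of eq.\eqref{eq:EPhi}.

\item[(iii)] Let $f$ be a product of binomials $1+q^aX$. If $f(E_{v_t})P=0$ in $\mathscr{R}$, then $P=0$ in $\mathscr{R}$. Indeed, $E_{v_t}$ is positive and $q^a\ne-1$ for small $\hbar$, so $1+q^aE_{v_t}$ is injective.
\end{enumerate}

\medskip\noindent{\it Step 3: clearing denominators.}
Let $N$ be the lattice generated by $w,v_1,\dots,v_r$, and let $\mathbb{T}$ be the $\Lambda$-span of the $X_u$ with $u\in N$. By integrality and eq.\eqref{eq:w}, $\delta_t\omega(N,v_t)\subset\ZZ$ for all $t$.

Put $A_r=1$ and $B_r=X_w$, and proceed downward. Suppose that $A_t,B_t\in\mathbb{T}$ are given. Choose a product $f_t$ of binomials such that $f_t\cdot(\rho^{q^{1/\delta_t}}_m)^{-\epsilon_t}\in\Lambda[X]$ for each of the finitely many integers $m=\delta_t\omega(u,v_t)$ with $X_u$ occurring in $A_t$ or $B_t$. By (ii), applied to each monomial, there are $A_{t-1},B_{t-1}\in\mathbb{T}$ with
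$$
f_t(X_{v_t})\,\Psi_t\,A_t=A_{t-1}\Psi_t,\qquad f_t(X_{v_t})\,\Psi_t\,B_t=B_{t-1}\Psi_t ,
$$
and the same equations hold in $\mathscr{R}$ with $E$ and $U_t$ in place of $X$ and $\Psi_t$.

Composing the formal equations, and writing $H=f_1(X_{v_1})\Psi_1\cdots f_r(X_{v_r})\Psi_r$, we get $H=A_0\Psi_\ww$ and $HX_w=B_0\Psi_\ww$. Since $\Psi_\ww=1$, this gives an identity of Laurent polynomials,
$$
B_0=A_0X_w .
$$
Composing the equations in $\mathscr{R}$, and writing ${\bf H}=f_1(E_{v_1})U_1\cdots f_r(E_{v_r})U_r$, we get
$$
{\bf H}=A_0(E)\,U,\qquad {\bf H}\,E_w=B_0(E)\,U=A_0(E)\,E_w\,U={\bf H}\,U^{-1}E_wU .
$$
Each factor of ${\bf H}$ is a unit or can be canceled from the left by (iii). Therefore $UE_w=E_wU$ in $\mathscr{R}$.

\medskip\noindent{\it Step 4: the constant.}
We have found $\hbar_0>0$ such that $UE_w\psi=E_wU\psi$ for $0<\hbar<\hbar_0$ and $\psi\in\DD_\infty$. Fix such an $\hbar$. Since $\DD_\infty$ is a core, $UE_wU^{-1}\subset E_w$. Both sides are self-adjoint, so they are equal. Thus $U$ commutes with $e^{\ii sy_w}$, and by eq.\eqref{eq:conj}
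$$
U=e^{\ii sy_w}\,U\,e^{-\ii sy_w}=\prod_{t=1}^r\varphi^\hbar_{\delta_t}\big(y_{v_t}-2\pi s\,\omega(w,v_t)\big)^{\epsilon_t}\qquad(s\in\RR).
$$
As $s\to+\infty$, each of these unitary factors tends strongly to $\Id$, by eq.\eqref{eq:w} and Lem.\ref{lem:estimates}(1). Hence $U=\Id$ for $0<\hbar<\hbar_0$.

The Weyl system $y$ does not depend on $\hbar$. So, by Lem.\ref{lem:estimates}(1), $\hbar\mapsto U^\hbar_\ww(y)$ is holomorphic in operator norm on the connected set $\CC'$. It therefore equals $\Id$ everywhere. \qed

\subsection{From the operator identity to the formal identity}

We prove (3)$\Rightarrow$(1) of Thm.\ref{thm:transfer}. The given $\hbar$ is irrational. Put $h_t=\hbar/\delta_t$, and let $\Sigma\subset V$ be the monoid generated by the vectors $v_t$ and $v_t/h_t$. Since $\Sigma$ is countable, there is a linear form $\lambda$ that is positive on every $v_t$ and injective on $\Sigma$. Conjugating the scalar operator $U^\hbar_\ww$ as in eq.\eqref{eq:M}, we see that
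$$
U(s):=\prod_{t=1}^r\Phi^{h_t}\big(x_{v_t}-s\lambda(v_t)\big)^{\epsilon_t}
$$
is independent of $s\in\RR$.

Let $0\ne\psi\in\DD_\infty$. By Lem.\ref{lem:estimates}(3) and the spectral theorem, the $t$-th factor sends $\psi$ to a finite sum of terms
$$
a_{jk}\,e^{-s\lambda(u)}E_u\psi,\qquad u=(j+k/h_t)\,v_t,
$$
plus an error of norm at most $Ce^{-sK\lambda(v_t)}\|E_{Kv_t}\psi\|$. The vectors $E_u\psi$ lie in $\DD_\infty$ again, and the factors are unitary. So we may expand the factors one after another, from right to left, with $K$ large. With eq.\eqref{eq:EE} this gives numbers $a_u$, $u\in\Sigma$, such that for every $L>0$
$$
U(s)\psi=\sum_{u\in\Sigma,\ \lambda(u)<L}a_u\,e^{-s\lambda(u)}E_u\psi+O(e^{-sL})\qquad(s\to+\infty).
$$
The sum is finite, its exponents are distinct, and $E_u\psi\ne0$. As the left side is constant, $a_u=0$ for all $u\neq0$.

A term with indices $(j_t,k_t)_t$ contributes to $u=\sum_tj_tv_t+\hbar^{-1}\sum_tk_t\delta_tv_t$. This vector lies in $V_\QQ$ only if the second sum is zero, and by positivity this means that all $k_t$ are zero. So for $u\in\Sigma\cap V_\QQ$, the number $a_u$ is the coefficient of $X_u$ in $\Psi_\ww$, evaluated at $q^a=e^{\pi\ii\hbar a}$. This evaluation is injective because $e^{\pi\ii\hbar}$ is transcendental. Hence $\Psi_\ww=1$, and Thm.\ref{thm:transfer} is proved. \qed

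\begin{remark}\label{rem:special}\rm
Some condition on $\hbar$ is needed in (3). The word with letters $(v,2,+)$ and $(2v,\frac12,-)$ has $U^\hbar_\ww=\Id$ at $\hbar=1$ by eq.\eqref{eq:inversion}, although $\Psi_\ww\ne1$. No such condition appears in Thm.\ref{thm:main}.
\end{remark}

\section{Determination of the phase constants}\label{sec:phases}

\subsection{The dilogarithm identity of a trivial cluster transformation}

Let $\mm$ be a cluster transformation of $\Gamma$. The triples $(v_t,\delta_t,\epsilon_t)$ of \S\ref{subsec:tropical}, one for each mutation in $\mm$, form a word $\ww(\mm)$ for $(\QQ^n,\omega_\Gamma)$. It is positive by construction. It is also integral. Indeed, $C_{t-1}$ is an isometry that preserves $\ZZ^n$, and
$$
\delta_t\,\omega_\Gamma(C_{t-1}e_i,\,C_{t-1}e_{k_t})=\varepsilon^{(t-1)}_{ik_t}\in\ZZ .
$$

\begin{proposition}[formal identity in tropical form]\label{prop:formal}
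If $\mm$ is trivial, then $\Psi_{\ww(\mm)}=1$.
\end{proposition}

For skew-symmetric $\varepsilon$ this is \cite[Thm.5.6]{Ke11} and \cite[Thm.3.5]{KN}. For skew-symmetrizable $\varepsilon$ it is \cite[Thm.2.7]{IKT}, together with the equivalence of tropical and quantum periods in \cite[\S2]{IKT}; see also \cite[Ch.12]{N24}. These sources treat sequences of mutations that restore the seed up to a permutation. One reduces to that case by moving the seed automorphisms to the end, which does not change the word. Thm.\ref{thm:transfer} now gives:

\begin{corollary}\label{cor:single}
If $\mm$ is trivial, then $U^\hbar_{\ww(\mm)}(y)=\Id$ for every $\hbar\in\CC'$ and every Weyl system $y$ for $\omega_\Gamma$. In particular, the constants $c^\hbar_{\rm hex}$ and $c^\hbar_{\rm oct}$ in the hexagon and octagon identities of \cite[\S5]{K16} are $1$. \qed
\end{corollary}

\subsection{Collecting the linear parts}

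The use of both signed decompositions of a mutation comes from \cite{Ke11,KN}. The operator version below is \cite[Lem.4.8]{K16} when $\hbar>0$, and we repeat the short computation to cover complex $\hbar$.

\begin{lemma}\label{lem:collect}
For each sign $\epsilon$,
\begin{equation}\label{eq:signed}
\pi^\hbar(\mu_k)=\varphi^\hbar_{d_k}(\epsilon y_{e_k})^{\epsilon}\,\varphi^\hbar_{d_k}(\epsilon\til y_{e_k})^{-\epsilon}\,{\bf S}_{\tau^\epsilon}.
\end{equation}
Let $\mm$ be any cluster transformation, let $\ww=\ww(\mm)$, and let $\overline\ww$ be the word for $-\omega_\Gamma$ with letters $(v_t,\delta_t,-\epsilon_t)$. Then
\begin{equation}\label{eq:collect}
\pi^\hbar(\mm)=U^\hbar_\ww(y)\ U^\hbar_{\overline\ww}(\til y)\ {\bf S}_{C_\mm}.
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon=+$, eq.\eqref{eq:signed} is Def.\ref{def:pi}. Apply eq.\eqref{eq:inversion} to both dilogarithms there. The two constants cancel. With $v=e_k$ and $\delta=d_k$, the two Gaussian factors combine to
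$$
\exp\frac{\delta(y_v-\til y_v)(y_v+\til y_v)}{4\pi\ii}=\exp\big(-\delta\,\omega(v,\alpha)\,\partial_v\big)={\bf S}_{T_{v,\delta}} .
$$
The last equality follows by Fourier transform along the lines parallel to $v$, on which $\omega(v,\alpha)$ is constant. Now eq.\eqref{eq:tau} gives the case $\epsilon=-$.

For eq.\eqref{eq:collect}, write each mutation by eq.\eqref{eq:signed} with its tropical sign, and move the operators ${\bf S}$ to the right. The arguments of the $t$-th pair of dilogarithms become $y_{v_t}$ and $\til y_{v_t}$. Finally, the systems $y$ and $\til y$ commute.
\end{proof}

\subsection{Proof of the main theorem}

(a)$\Rightarrow$(b). Let $\mm$ be trivial. Then $C_\mm=\Id$ and $\Psi_\ww=1$. The substitution $q^a\mapsto q^{-a}$, $X_u\mapsto X_u$ is a ring isomorphism from the quantum torus of $\omega_\Gamma$ to that of $-\omega_\Gamma$. It sends $\Psi_\ww$ to $\Psi_{\overline\ww}$, because $\Psi^{1/q}=(\Psi^q)^{-1}$. So $\Psi_{\overline\ww}=1$ as well. By Thm.\ref{thm:transfer}, each of the three factors in eq.\eqref{eq:collect} is the identity.

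The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Choose $\lambda\in V^*$ such that $\lambda(e_1),\dots,\lambda(e_n)$ are positive and linearly independent over $\QQ$. We claim that
\begin{equation}\label{eq:weak}
M_{s\lambda}^{-1}\,\pi^\hbar(\mm)\,M_{s\lambda}\longrightarrow0\quad\mbox{weakly as } s\to+\infty,\quad\mbox{if $\mm$ is not trivial.}
\end{equation}
By equations \eqref{eq:M} and \eqref{eq:collect}, the operator on the left is $Z_s\,M_{s\nu}\,{\bf S}_{C_\mm}$, where $\nu=\lambda\circ C_\mm^{-1}-\lambda$. Here $Z_s$ is a product of dilogarithms with arguments $y_{v_t}-s\lambda(v_t)$ and $\til y_{v_t}-s\lambda(v_t)$. Since $\lambda(v_t)>0$, Lem.\ref{lem:estimates}(1) shows that $Z_s^*\to\Id$ strongly. By Prop.\ref{prop:sync} the integer matrix $C_\mm$ is not the identity, so $\nu\ne0$. The unitary operators $M_{s\nu}$ therefore tend weakly to $0$, by the Riemann-Lebesgue lemma. This proves eq.\eqref{eq:weak}. An invertible scalar operator cannot satisfy eq.\eqref{eq:weak}, so (c) implies (a).

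Next suppose that a finite sum $\sum_ga_g\pi^\hbar(g)$ is compact. Multiply it by $\pi^\hbar(g_0^{-1})$ and conjugate by $M_{s\lambda}$. By eq.\eqref{eq:weak} the result tends weakly to $a_{g_0}\Id$. It also tends to $0$, because $M_{s\lambda}\to0$ weakly and the operator is compact. Hence $a_{g_0}=0$ for every $g_0$.

Finally let $\hbar>0$, and let $\psi$ be a unit vector. By eq.\eqref{eq:weak}, the matrix coefficients $g\mapsto\langle\pi^\hbar(g)M_{s\lambda}\psi,M_{s\lambda}\psi\rangle$ converge pointwise to the indicator function of the identity element. That function is the matrix coefficient of a cyclic vector of the regular representation, so weak containment follows. \qed

\subsection{The cluster $\mathcal{X}$-varieties}

In a representation of a quantum $\mathcal{X}$-variety a mutation has only one dilogarithm factor \cite{FG09,K20}, so the constants $c_h$ no longer cancel.

Let $\mm$ be trivial. Choose a Weyl system $y^{(t)}$ on a space $\HH_t$ for each form $\omega_{\Gamma^{(t)}}$, with $y^{(r)}=y^{(0)}$. Suppose that $F_t:\HH_t\to\HH_{t-1}$ are unitary operators with
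$$
F_t\,y^{(t)}_v\,F_t^{-1}=y^{(t-1)}_{\tau_t^+v}\qquad(v\in V).
$$
None of these data involves $\hbar$. The intertwiner of $\mm_t$ is $K^\hbar_t=\varphi^\hbar_{\delta_t}(y^{(t-1)}_{e_{k_t}})\,F_t$ for a mutation, and $K^\hbar_t=F_t$ for a seed automorphism. Put $F_t'=F_t$ if $\epsilon_t=+$. Put $F'_t=G_{e_{k_t},\delta_t}F_t$ if $\epsilon_t=-$, where $G$ is formed from $y^{(t-1)}$.

\begin{theorem}[phase constants of the $\mathcal{X}$-variety]\label{thm:X}
For every trivial $\mm$ and every $\hbar\in\CC'$,
$$
K^\hbar_1\cdots K^\hbar_r=\exp\Big(-\frac{\pi\ii}{12}\sum_{t:\,\epsilon_t=-}\Big(\frac{\hbar}{\delta_t}+\frac{\delta_t}{\hbar}\Big)\Big)\ F_1'\cdots F_r' .
$$
The unitary operator $F_1'\cdots F_r'$ is independent of $\hbar$ and commutes with $y^{(0)}$. In particular it is a scalar if $y^{(0)}$ is irreducible.
\end{theorem}

\begin{proof}
If $\epsilon_t=-$, then $K^\hbar_t=c_{\hbar/\delta_t}\,\varphi^\hbar_{\delta_t}(-y^{(t-1)}_{e_{k_t}})^{-1}F_t'$ by eq.\eqref{eq:inversion}. By equations \eqref{eq:tau} and \eqref{eq:conj}, $F'_t$ implements $\tau_t^{\epsilon_t}$ for every $t$. Moving these operators to the right gives
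$$
K^\hbar_1\cdots K^\hbar_r=\Big(\prod_{t:\,\epsilon_t=-}c_{\hbar/\delta_t}\Big)\,U^\hbar_{\ww(\mm)}(y^{(0)})\,F'_1\cdots F'_r .
$$
The middle factor is the identity by Cor.\ref{cor:single}. The product $F'_1\cdots F'_r$ implements $C_\mm=\Id$, so it commutes with $y^{(0)}$.
\end{proof}

Suppose in addition that the systems are irreducible and that the radicals of the forms act trivially. After choosing symplectic bases modulo the radicals, each system is the Schr\"odinger representation, and the $F_t$ may be taken in the metaplectic group. This double cover of the symplectic group contains the operators $G_{v,\delta}$, and its elements over the identity are $\pm\Id$ \cite[Ch.4]{Fo}. With this normalization $F'_1\cdots F'_r=\pm\Id$.

\subsection{Relations without a cluster structure}

We now remove the positivity assumption. Let $\omega$ be nondegenerate, and let $\ww$ be any integral word. Choose a lattice $N\subset V_\QQ$ of full rank that contains the $v_t$ and satisfies $\delta_t\omega(N,v_t)\subset\ZZ$ for all $t$. If $v\in N\setminus\{0\}$ and $\delta\omega(N,v)\subset\ZZ$, conjugation by $\Psi^{q^{1/\delta}}(X_v)$ induces the automorphism
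$$
\theta_{v,\delta}(X_u)=\rho_m^{q^{1/\delta}}(X_v)^{-1}X_u,\qquad m=\delta\,\omega(u,v),
$$
of the skew field of fractions of the quantum torus of $N$. So $\theta_\ww=\theta_{v_1,\delta_1}^{\epsilon_1}\circ\cdots\circ\theta_{v_r,\delta_r}^{\epsilon_r}$ is defined even when $\Psi_\ww$ is not.

Choose a real linear form $\lambda$ that is injective on $N$. Define a set $J$ of indices and isometries $g_t$ of $N$ recursively, starting from $g_0=\Id$. If $\lambda(g_{t-1}v_t)>0$, then $t\notin J$ and $g_t=g_{t-1}$. Otherwise $t\in J$ and $g_t=g_{t-1}T_{v_t,\delta_t}^{\epsilon_t}$.

\begin{theorem}\label{thm:birational}
If $\theta_\ww$ is the identity, then for every $\hbar\in\CC'$ and every Weyl system $y$,
$$
U^\hbar_\ww(y)=\pm\prod_{t\in J}c_{\hbar/\delta_t}^{\,\epsilon_t}\cdot\Id .
$$
The sign is the ordered product $\prod_{t\in J}G_{v_t,\delta_t}^{\epsilon_t}$ in the metaplectic group, and does not depend on $\hbar$.
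\end{theorem}

\begin{proof}
Let $\ww^+$ have the letters $(g_{t-1}v_t,\delta_t,\epsilon_t)$ for $t\notin J$, and $(-g_{t-1}v_t,\delta_t,-\epsilon_t)$ for $t\in J$. This word is positive and integral. An isometry $g$ of $N$ acts on the skew field by $X_u\mapsto X_{gu}$. The automorphisms $\theta_{\pm v,\delta}$ commute, and the formula for $\rho_m$ gives $\theta_{v,\delta}\theta_{-v,\delta}(X_u)=X_{u-mv}$. That is, $\theta_{v,\delta}\theta_{-v,\delta}=T_{v,\delta}$. Apply this, and eq.\eqref{eq:inversion}, to the letters with $t\in J$, and move the linear parts to the right:
$$
\theta_\ww=\theta_{\ww^+}\circ g_r,\qquad
U^\hbar_\ww=\Big(\prod_{t\in J}c_{\hbar/\delta_t}^{\,\epsilon_t}\Big)\,U^\hbar_{\ww^+}\prod_{t\in J}G_{v_t,\delta_t}^{\epsilon_t}.
$$
Embed the skew field into that of the series whose support is well ordered by $\lambda$. There $\theta_{\ww^+}$ is conjugation by $\Psi_{\ww^+}$, so $X_u=\Psi_{\ww^+}X_{g_ru}\Psi_{\ww^+}^{-1}$ for all $u\in N$. The lowest terms give $g_r=\Id$. Then $\Psi_{\ww^+}$ is central, hence equal to $1$ because $\omega$ is nondegenerate. Thus $U^\hbar_{\ww^+}=\Id$ by Thm.\ref{thm:transfer}. By the Stone-von Neumann theorem, $y$ is a multiple of the Schr\"odinger representation. The product of the $G$'s lies over $g_r=\Id$ in the metaplectic group, so it is $\pm\Id$.
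\end{proof}

\section{Further research}

Thm.\ref{thm:main} determines the relations of $\pi^\hbar$, but not its unitary equivalence class. We have shown that $\pi^\hbar$ weakly contains the regular representation of ${\rm Mod}(\Gamma)$. We do not know whether it is a multiple of the regular representation.

Two questions remain about Thm.\ref{thm:transfer}, neither of which affects cluster transformations. First, integrality was used to clear denominators, and we do not know whether (1) implies (2) without it. Second, Rem.\ref{rem:special} shows that a rational $\hbar$ can satisfy additional identities. It would be interesting to decide whether irrationality of $\hbar$ suffices in (3).

\end{document}
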